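\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\cC{{\mathscr C}}
\newcommand\hP{\widehat{\Pi}}
\newcommand\hF{\widehat{F}}
\newcommand\hL{\widehat{L}}
\newcommand\GG{\Gamma}
\newcommand\cGG{\check{\Gamma}}
\newcommand\gm{\gamma}
\newcommand\ld{\lambda}
\newcommand\dd{\partial}
\newcommand\eps{\varepsilon}
\newcommand\aut{\operatorname{Aut}}
\newcommand\out{\operatorname{Out}}
\newcommand\coh{\operatorname{Aut}^{\mathrm{coh}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Simple elements of profinite surface groups\\ and the Turaev cobracket}
\author{Claude}
\date{Autonomous unpublished manuscript}
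\maketitle

\begin{abstract}
Let $\Pi$ be the fundamental group of a hyperbolic surface $S$ and let $\cC$ be a class of finite groups. An element of the pro-$\cC$ completion of $\Pi$ is \emph{simple} if it is a limit of simple loops. Boggi asked whether the simple elements of a given topological type form an orbit of the group of coherent automorphisms of the completion, and whether the Reidemeister pairing recognizes them. We show that both answers are negative, for every $\cC$, every surface with $\chi(S)\leq -2$ and every nonperipheral curve. In fact, the closure of the mapping class group orbit of the curve is nowhere dense in its orbit under coherent automorphisms. The obstruction is the Turaev cobracket, which we extend, together with the Goldman bracket, to all pro-$\cC$ completions.
\end{abstract}

\section{Introduction}\label{intro}
Let $S$ be a connected oriented surface of finite type with $\chi(S)<0$ and put $\Pi:=\pi_1(S,\ast)$. We regard the pure mapping class group $\GG(S,\ast)$ of the pointed surface as a subgroup of $\aut(\Pi)$. By a \emph{class of finite groups} we mean a family $\cC$ which contains a nontrivial group and is stable under subgroups, quotients and extensions. We write $(p)$ for the class of $p$-groups and $\hP^\cC$ for the pro-$\cC$ completion of $\Pi$.

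The closure $\cGG(S,\ast)^\cC$ of $\GG(S,\ast)$ in $\aut(\hP^\cC)$ is the \emph{$\cC$-congruence completion} studied in \cite{B}. When $\cC$ consists of all finite groups, the congruence subgroup problem asks if this closure is the whole profinite completion. This is known in genus at most $2$ (cf.\ \cite{Asada,B}) and is open in higher genus. One would therefore like to describe the closure, and the profinite curves on which it acts, without approximating by homeomorphisms.

\begin{definition}
A nontrivial element of $\Pi$ is \emph{simple} if it is freely homotopic to an embedded circle. An element of $\hP^\cC$ is \emph{simple} if it is a limit of simple elements of $\Pi$.

For an open characteristic subgroup $K$ of $\hP^\cC$, let $\overline S_K$ be the associated covering of $S$ with its punctures filled in. An automorphism of $\hP^\cC$ is \emph{coherent} if, for each such $K$, it preserves the kernel of $K\to\hat\pi_1(\overline S_K)^\cC$. These automorphisms form a closed subgroup $\coh(\hP^\cC)$, which contains $\cGG(S,\ast)^\cC$.
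\end{definition}

The \emph{Reidemeister pairing} $\mathfrak R_\cC$ of \cite{BZ,B} records the $p$-adic intersection numbers of the lifts of two elements to all the surfaces $\overline S_K$. It vanishes on $(\gm,\gm)$ for $\gm$ simple, and coherent automorphisms preserve its vanishing (cf.\ Theorem~7.1 and Proposition~7.5 in \cite{B}). Boggi deduced that an element of the \emph{discrete} group $\Pi$ which lies in the $\coh(\hP^\cC)$-orbit of a simple element is itself simple; see also the recent paper \cite{WX} of Wang and Xu. With Grothendieck--Teichm\"uller theory in view, he then asked if the same holds in the completion:

\begin{question}[Questions 7.8 and 7.9 in \cite{B}]\label{questions}\leavevmode
\begin{enumerate}
\item[(a)] For $\gm\in\Pi$ simple, is $\coh(\hP^\cC)\cdot\gm$ the closure of $\GG(S,\ast)\cdot\gm$?
\item[(b)] Does every maximal procyclic subgroup of $\hP^\cC$ on which $\mathfrak R_\cC$ vanishes contain a simple element?
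\end{enumerate}
\end{question}

Our main result is the following.

\begin{theorem}\label{main}
Let $\cC$ be any class of finite groups, assume that $\chi(S)\leq -2$ and let $\gm\in\Pi$ be a nonperipheral simple element. There is an $f\in\aut(\hP^\cC)$ such that:
\begin{enumerate}
\item $f$ fixes the conjugacy class of every peripheral element and acts trivially on the abelianization of $\hP^\cC$;
\item for every $N\geq 1$, the procyclic group generated by $f^N(\gm)$ contains no simple element.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{answers}
Under the same hypotheses, both parts of Question~\ref{questions} have a negative answer. Moreover, the closure of $\GG(S,\ast)\cdot\gm$ is nowhere dense in $\coh(\hP^\cC)\cdot\gm$.
\end{corollary}

The failure is thus not a matter of normalization: it persists if we work up to powers, or with any open group of coherent automorphisms. It also shows that no condition invariant under coherent automorphisms can characterize simple elements. For instance, the distribution of the image of an element under homomorphisms to finite groups cannot.

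In Section~7.4 of \cite{B}, it is also asked whether the Goldman bracket exists for an arbitrary class $\cC$. It does, and so does the cobracket, which is the invariant we use.

\begin{theorem}\label{bialgebra}
For every $S$ and $\cC$, the Goldman bracket and the Turaev cobracket extend continuously to the completed module $\hL^\cC(S)$ of free loops, defined in Section~\ref{continuity}.
\end{theorem}

The ingredients have the following origins. The use of the cobracket to recognize simple curves was proposed by Turaev \cite{Turaev} and studied in the discrete case in \cite{Chas,CK}. Continuity of the two operations for the augmentation topology is known (cf.\ \cite{KK,Hain}). The closest precedent for our argument is the work of Kawazumi and Kuno \cite{KK}, who use the cobracket to show that certain derivations of the prounipotent completion do not come from mapping classes.

Unless $\cC=(p)$, our $f$ is an element of the absolute Galois group acting on \emph{one} pair of pants. The Galois action at a maximally degenerate curve, described in \cite{IN}, involves all the pants simultaneously. Its leading term on one pair of pants is the degree $3$ element of the Grothendieck--Teichm\"uller Lie algebra, whose divergence is nonzero \cite{AT}. The relation between divergence and cobracket is explained in \cite{Massuyeau,AKKN}. What we add is that this phenomenon occurs in every pro-$\cC$ completion and is visible on each individual curve.

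These results fall short of the congruence subgroup problem in genus $\geq3$, which we do not settle. They refute the two proposed descriptions of profinite curves and do not supply a correct one. The once-punctured torus is not covered.

Theorem~\ref{bialgebra} is proved in Section~\ref{loops}, the automorphism $f$ is built in Section~\ref{pants}, and Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{The pro-$\cC$ Goldman--Turaev Lie bialgebra}\label{loops}
From now on, punctures are replaced by boundary circles, so that $S$ is compact.

\subsection{Loop operations}
Write $|g|$ for the conjugacy class of $g\in\Pi$. Let $L(S)$ be the abelian group generated by these classes with the single relation $|1|=0$, and extend $|\cdot|$ linearly to $\Z[\Pi]$. Put $a\wedge b:=a\otimes b-b\otimes a$. For generic loops $u,v$, the bracket of \cite{Goldman} and the cobracket of \cite{Turaev} are
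\[[|u|,|v|]=\sum_{q\in u\cap v}\eps_q|u_qv_q|,\qquad\delta|u|=\sum_q|u'_q|\wedge|u''_q|.\]
Here $\eps_q$ is the local intersection number, and $u_q,v_q$ are the loops rebased at $q$. The second sum runs over the double points of $u$, and $u'_q,u''_q$ are the two loops into which $q$ splits $u$, ordered so that their initial tangent vectors form a positive basis. Both operations commute with embeddings of oriented surfaces.

Suppose that $\dd S\neq\emptyset$. Take two nearby points $\bullet,\ast$ on a boundary circle and use the short arc between them to identify paths joining these points with elements of $\Pi$. For generic loops $u$ at $\bullet$ and $v$ at $\ast$, put
\[\kappa(u,v):=\sum_{q\in u\cap v}\eps_q\,v_{0q}u_{q1}\otimes u_{0q}v_{q1}\in\Z[\Pi]\otimes\Z[\Pi],\]
where $u_{0q}$ and $u_{q1}$ are the parts of $u$ before and after $q$. For a generic path $u$ from $\bullet$ to $\ast$, put
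\[\mu(u):=\sum_q\eps_q\,|u_{qq}|\otimes u_{0q}u_{q1}\in L(S)\otimes\Z[\Pi].\]
In this sum, $u_{qq}$ is the part of $u$ between its two passages through the double point $q$, the path $u_{0q}u_{q1}$ is what remains, and $\eps_q$ is the sign of the first passage against the second.

Both maps are homotopy invariant (cf.\ \cite{KK,AKKN}), and we extend them linearly. Sorting the crossings of a concatenation gives
\begin{align}
\kappa(u_1u_2,v)&=\kappa(u_1,v)(u_2\otimes1)+(1\otimes u_1)\kappa(u_2,v),\label{k1}\\
\kappa(u,v_1v_2)&=\kappa(u,v_1)(1\otimes v_2)+(v_1\otimes1)\kappa(u,v_2),\label{k2}\\
\mu(uv)&=\mu(u)(1\otimes v)+(1\otimes u)\mu(v)+(|\cdot|\otimes\mathrm{id})\kappa(u,v).\label{mu}
\end{align}
The bracket $[|u|,|v|]$ is obtained from $\kappa(u,v)$ by $a\otimes b\mapsto|ab|$. The cobracket $\delta|u|$ is obtained from $\mu(u)$ by $|a|\otimes b\mapsto|a|\wedge|b|$.

\subsection{Continuity}\label{continuity}
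Let $K\lhd\Pi$ and $n\geq 1$ be such that $\Pi/K$ and $\Z/n$ belong to $\cC$. Let $L_{K,n}$ be the free $\Z/n$-module on the nontrivial conjugacy classes of $\Pi/K$, and put
\[\hL^\cC(S):=\varprojlim_{K,n}L_{K,n}.\]
Each $g\in\hP^\cC$ has a class $|g|\in\hL^\cC(S)$, which depends continuously on $g$. A continuous class function $\hP^{(p)}\to\Z_p$ vanishing at $1$ defines a continuous linear form on $\hL^{(p)}(S)$.

\begin{proof}[Proof of Theorem~\ref{bialgebra}]
Fix $K$ and $n$. It suffices to find $K'\lhd\Pi$, with $\Pi/K'\in\cC$, such that the images of $[|u|,|v|]$ in $L_{K,n}$ and of $\delta|u|$ in $L_{K,n}^{\otimes2}$ depend only on $u$ and $v$ modulo $K'$.

Assume first that $\dd S\neq\emptyset$, and reduce the values of $\kappa$ and $\mu$ modulo $K$ and $n$. Put $K_1:=[K,K]K^n$ and $K_2:=[K_1,K_1]K_1^n$. Since $\cC$ is stable under extensions, $\Pi/K_2\in\cC$.

For $k\in K$, formula \eqref{k1} reads $\kappa(uk,v)=\kappa(u,v)+(1\otimes u)\kappa(k,v)$. Thus $k\mapsto\kappa(k,v)$ is a homomorphism from $K$ to an abelian group killed by $n$, and it vanishes on $K_1$. So $\kappa(u,v)$ depends only on $uK_1$ and, by \eqref{k2}, only on $vK_1$.

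For $k\in K_1$, formula \eqref{mu} now reads $\mu(uk)=\mu(u)+(1\otimes u)\mu(k)$. The same reasoning shows that $\mu(u)$ depends only on $uK_2$. We take $K':=K_2$.

If $S$ is closed, remove an open disc and let $\rho\colon\Pi^\circ\to\Pi$ be the resulting epimorphism. Apply the previous case to $\rho^{-1}(K)$, obtaining $K^\circ\lhd\Pi^\circ$. The operations commute with $\rho$, so $K':=\rho(K^\circ)$ has the required property.
\end{proof}

The Lie bialgebra identities pass to the completion by density.

\begin{corollary}\label{vanishing}
If $g\in\hP^\cC$ is simple, then $\delta|g^\ld|=0$ for all $\ld\in\widehat\Z$.
\end{corollary}

\begin{proof}
By continuity, we may assume that $g\in\Pi$ and that $\ld=k$ is a positive integer. A spiral in an annulus around $g$ represents $g^k$ and gives $\delta|g^k|=\pm\sum_{i=1}^{k-1}|g^i|\wedge|g^{k-i}|=0$.
\end{proof}

\subsection{The leading term on a planar surface}
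Let $S$ be a disc with $r$ holes. Let $x_1,\ldots,x_r$ be standard generators of $\Pi$, going positively around the holes, and put $z_i:=x_i-1$. The powers of the augmentation ideal $I$ filter $\Z[\Pi]$, $L(S)$ and their tensor products. We write $\mathrm F^m$ for these filtrations. Note that $L(S)=\mathrm F^1L(S)$, because $|1|=0$. The next formula is known (cf.\ \cite{Massuyeau,AKKN}); we include its short proof.

\begin{lemma}\label{graded}
We have $\delta|I^m|\subseteq\mathrm F^{m-1}$. There is a sign $\eps$ such that, for every monomial $W=z_{i_1}\cdots z_{i_m}$,
\[\delta|W|\equiv\eps\sum_{j<k,\ i_j=i_k}\big(|zB|\wedge|A|+|zA|\wedge|B|\big)\mod\mathrm F^m,\]
where $z:=z_{i_j}$ and, for the given pair of positions, $W$ is written cyclically as $zBzA$.
\end{lemma}

\begin{proof}
On a planar surface, the signs in $\kappa(u,v)$ add up to $0$. So $\kappa$ takes values in $\mathrm F^1$, as does $\mu$.

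In each term $a\otimes b$ of $\kappa(x_i,x_j)$, the product $ab$ is homologous to $x_ix_j$. Hence $\kappa(x_i,x_j)\equiv h\otimes1-1\otimes h$ modulo $\mathrm F^2$, for some $h\in I/I^2$. Filling in the $i$-th or the $j$-th hole kills $\kappa(x_i,x_j)$, so $h\in\Z z_i\cap\Z z_j$. Thus $h=0$ for $i\neq j$.

For $i=j$, fill in all the other holes. In the resulting annulus, two copies of the generator $x$ meet in two points of opposite signs. They contribute $x\otimes x$ and one of $x^2\otimes1$, $1\otimes x^2$. Therefore $h=\eps z_i$, with $\eps=\pm1$ independent of $i$.

Now let $W=w_1\cdots w_m$ with all $w_j\in I$. Write $W_{<j}$ and $W_{>j}$ for the products of the factors before and after $w_j$. Iterating \eqref{k1} and \eqref{mu} gives
\begin{multline*}
\mu(W)=\sum_j(1\otimes W_{<j})\mu(w_j)(1\otimes W_{>j})\\
+\sum_{j<k}(|\cdot|\otimes\mathrm{id})\big((1\otimes W_{<j})\,\kappa(w_j,w_k)\,(w_{j+1}\cdots w_{k-1}\otimes W_{>k})\big).
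\end{multline*}
The first sum lies in $\mathrm F^m$ and the second in $\mathrm F^{m-1}$. For $w_j=z_{i_j}$, we have $\kappa(z_{i_j},z_{i_k})=\kappa(x_{i_j},x_{i_k})$, and the previous computation gives the formula.
\end{proof}

\section{Automorphisms supported on a pair of pants}\label{pants}
Let $F$ be the free group on $x,y$ and put $[a,b]:=aba^{-1}b^{-1}$. We denote by $C^k$ the closed lower central series of $\hF^{(p)}$. Its associated graded is the free Lie algebra $\bigoplus_k\mathfrak l_k$ over $\Z_p$ on the classes $X,Y$ of $x,y$.

We use the outer action of the absolute Galois group $G_\Q$ on the profinite completion of $F=\pi_1(\mathbb P^1(\mathbb C)\smallsetminus\{0,1,\infty\})$, through two standard facts (cf.\ \cite{Ihara89,IharaICM}; the second rests on \cite{Soule}).
\begin{itemize}
\item An element $\sigma\in G_\Q$ sends each of $x$, $y$, $xy$ to a conjugate of its $\chi(\sigma)$-th power, where $\chi$ is the cyclotomic character.
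\item For $p$ odd, the image of $G_{\Q(\mu_{p^\infty})}$ in $\out(\hF^{(p)}/C^5)$ is isomorphic to $\Z_p(3)$, as a $G_\Q$-module under conjugation.
\end{itemize}

\begin{lemma}\label{special}
For every class $\cC$, there are a prime $p$ with $\Z/p\in\cC$ and an automorphism $\phi$ of $\hF^\cC$ such that
\[\phi(x)=u_1xu_1^{-1},\qquad\phi(y)=u_2yu_2^{-1},\qquad\phi(xy)=xy,\]
where $u_1,u_2$ lie in the closed commutator subgroup. Their images in $\hF^{(p)}$ lie in $C^3$, and $u_2\equiv[x,[x,y]]^t$ modulo $C^4$, with $0\neq t\in\Z_p$.
\end{lemma}

\begin{proof}
Suppose that $u_1,u_2\in C^k$ have classes $U_1,U_2\in\mathfrak l_k$. The defect
\[e:=u_1xu_1^{-1}\,u_2yu_2^{-1}\,(xy)^{-1}\]
lies in $C^{k+1}$, and its class is $[U_1,X]+[U_2,Y]$. Put $R:=[X,Y]$. For $k=2$, this class vanishes only if $U_1=U_2=0$. The module $\mathfrak l_4$ has the basis $[X,[X,R]]$, $[X,[Y,R]]=[Y,[X,R]]$, $[Y,[Y,R]]$. So, for $k=3$, the class vanishes exactly when
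\begin{equation}\label{degree3}
U_1=-t[Y,R],\qquad U_2=t[X,R],\qquad t\in\Z_p.
\end{equation}

Assume first that $\cC=(p)$. Start from $u_1,u_2\in C^3$ satisfying \eqref{degree3} with $t=1$, so that $e\in C^5$. Since $\mathfrak l_{k+1}=[\mathfrak l_k,X]+[\mathfrak l_k,Y]$, a defect in $C^{k+1}$ can be pushed into $C^{k+2}$ by multiplying $u_1$ and $u_2$ by elements of $C^k$. Doing so for $k=4,5,\ldots$ yields, in the limit, $e=1$. The resulting endomorphism is the identity on the abelianization, hence an automorphism.

Otherwise, $\cC$ contains $\Z/p$ for two different primes, and we fix an odd one. Since $G_\Q$ acts nontrivially on $\Z_p(3)$, some commutator $\sigma\in G_\Q$ has nontrivial image in $\out(\hF^{(p)}/C^5)$. We have $\chi(\sigma)=1$. So $\sigma$ is represented on $\hF^\cC$ by an automorphism $\phi$ which fixes $xy$ and conjugates $x$ and $y$ by some elements $u_1$ and $u_2$.

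Multiplying $u_1$ and $u_2$ on the right by powers of $x$ and $y$, we arrange that their images in the abelianization are $y^b$ and $x^{b'}$. The equation $e=1$, read in the maximal quotient of nilpotency class $2$, gives $b=b'$. Compose $\phi$ with conjugation by $(xy)^{-b}$ and adjust $u_1,u_2$ again. They then lie in the closed commutator subgroup.

By the first paragraph, their images in $\hF^{(p)}$ lie in $C^3$ and satisfy \eqref{degree3}. If $t$ were $0$, then $\phi$ would be the identity modulo $C^5$, against the choice of $\sigma$.
\end{proof}

Let $P\subset S$ be an embedded pair of pants and take the base point $\ast$ on one of its boundary circles. Identify $F$ with $\pi_1(P,\ast)$ so that $xy$ is that circle and $x,y$ go around the other two.

\begin{lemma}\label{gluing}
The automorphism $\phi$ extends to an $f\in\aut(\hP^\cC)$ which fixes every loop at $\ast$ not entering the interior of $P$, and which satisfies item 1 of Theorem~\ref{main}.
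\end{lemma}

\begin{proof}
Choose a point on each of the other two circles. Choose paths $a_1,a_2$ in $P$ from $\ast$ to these points so that $x=a_1d_1a_1^{-1}$ and $y=a_2d_2a_2^{-1}$, where $d_1,d_2$ are the boundary loops. The fundamental groupoid of $P$ on the three points is free on $a_1,a_2,d_1,d_2$.

Define an endomorphism of its pro-$\cC$ completion by $a_i\mapsto u_ia_i$ and $d_i\mapsto d_i$. It induces $\phi$ at $\ast$, so it is an automorphism, and it fixes all three boundary loops. By van Kampen's theorem, this automorphism and its inverse glue with the identity outside the interior of $P$. This defines $f$ and its inverse.

Boundary loops of $S$ are fixed up to conjugacy. The action on the abelianization is trivial because $u_1$ and $u_2$ are in the closed commutator subgroup.
\end{proof}

\section{Moving a simple curve}\label{proof}
\subsection{A four-holed sphere around the curve}
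Let $\gm$ be as in Theorem~\ref{main}. The conclusion is unaffected by changing the base point or by conjugating or inverting $\gm$. Since $\chi(S)\leq-2$, the curve $\gm$ belongs to a pants decomposition in which its two sides lie in different pants. Gluing these two pants along $\gm$ gives a four-holed sphere $S'$. Its interior embeds in $S$, but some of its boundary circles may be glued in pairs.

Number these circles $\dd_1,\ldots,\dd_4$ so that $\gm$ separates $\dd_2,\dd_3$ from $\dd_1,\dd_4$. We may assume that
\begin{equation}\label{labels}
\text{neither $\{\dd_1,\dd_2\}$ nor $\{\dd_3,\dd_4\}$ is a glued pair.}
\end{equation}
Indeed, if one of them is, then neither $\{\dd_1,\dd_3\}$ nor $\{\dd_2,\dd_4\}$ is, and we exchange the labels $2$ and $3$.

Choose standard generators $x_1,\ldots,x_4$ of $\Pi':=\pi_1(S',\ast)$, with $x_1x_2x_3x_4=1$ and $\gm=x_2x_3$, where $\ast$ lies on the simple curve $x_1x_2$. This curve cuts off a pair of pants $P$ with fundamental group $\langle x_1,x_2\rangle$. By \eqref{labels}, $P$ embeds in $S$. Let $p$, $t$ and $f$ be given by Lemmas~\ref{special} and~\ref{gluing}, with $x=x_1$ and $y=x_2$. Then $f$ fixes $x_3$.

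Put $V:=\widehat{\Pi'}{}^{(p)}$. Its completed group ring is $\Z_p\langle\!\langle z_1,z_2,z_3\rangle\!\rangle$, where $z_i:=x_i-1$. We now write $I$ for the augmentation ideal of this ring.

\subsection{Two class functions}
For $g\in\Z_p[[V]]$, let $m_{i_1\ldots i_k}(g)$ be the coefficient of $z_{i_1}\cdots z_{i_k}$ in $g$. Define
\begin{align*}
\alpha&:=m_1+m_2-m_3,\\
\Phi&:=(m_{123}+m_{231}+m_{312})-(m_{213}+m_{132}+m_{321})-(m_{12}+m_{21}).
\end{align*}
These forms are invariant under cyclic rotation of words, so they are continuous class functions on $V$. Both vanish at $1$. Moreover, $\alpha$ vanishes on $I^2$ and $\Phi$ on $I^4$.

\begin{lemma}\label{extend}
The functions $\alpha$ and $\Phi$ are restrictions to $V$ of continuous class functions $\hP^{(p)}\to\Z_p$.
\end{lemma}

\begin{proof}
Cut $S$ along the circles of $\dd S'$ which are not in $\dd S$. The resulting graph of groups gives an action of $\hP^{(p)}$ on a pro-$p$ tree. We use the following properties (cf.\ Proposition~1.2 in \cite{Mochizuki} and Lemma~1.9 in \cite{HM}). The stabilizers of vertices and edges are the conjugates of the pro-$p$ fundamental groups of the pieces and of the circles, which embed in $\hP^{(p)}$. If the stabilizers of two distinct vertices intersect nontrivially, then the vertices are the ends of an edge, and the intersection is the stabilizer of that edge.

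In particular, $V$ is the stabilizer of a vertex $\mathsf v$. Let $g$ and $g'=hgh^{-1}$ be nontrivial elements of $V$, with $h\in\hP^{(p)}\smallsetminus V$. Then $g$ fixes an edge joining $\mathsf v$ to $h^{-1}\mathsf v$. Both ends lie in the same orbit, so this edge comes from a glued pair $\{\dd_i,\dd_j\}$. Hence, after possibly exchanging $i$ and $j$, the elements $g$ and $g'$ are conjugate in $V$ to $x_i^\ld$ and $x_j^{-\ld}$, for some $\ld\in\Z_p$.

On $V$, the function $\alpha$ is the homomorphism taking $x_1,x_2$ to $1$ and $x_3,x_4$ to $-1$. By \eqref{labels}, we get $\alpha(g)=\alpha(g')$.

The function $\Phi$ clearly vanishes on the powers of $x_1$, $x_2$ and $x_3$. For $k\geq1$, counting subwords of $(x_1x_2x_3)^k$ gives
\[m_{123}=\tbinom{k+2}3,\quad m_{231}=m_{312}=m_{213}=m_{132}=\tbinom{k+1}3,\quad m_{321}=\tbinom k3,\quad m_{12}+m_{21}=k^2.\]
As $\binom{k+2}3-\binom k3=k^2$, continuity shows that $\Phi$ also vanishes on all powers of $x_4$. So $\Phi(g)=\Phi(g')=0$.

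Therefore both functions descend to the image of $V$ in the profinite set of conjugacy classes of $\hP^{(p)}$. This image is closed, and continuous $\Z_p$-valued functions extend from a closed subset of a profinite set to the whole set.
\end{proof}

By Theorem~\ref{bialgebra} for $S'$, we can define a continuous linear form
\[\Theta\colon\Z_p[[V]]\to\Z_p,\qquad\Theta(g):=(\Phi\otimes\alpha)(\delta|g|).\]
By Lemma~\ref{extend} and naturality of $\delta$, the value $\Theta(g)$ is determined by the cobracket of $g$ computed on $S$. Corollary~\ref{vanishing} then gives
\begin{equation}\label{criterion}
\Theta\big((g-1)^2\big)=0\quad\text{if $g\in V$ is a power of a simple element of $\hP^{(p)}$.}
\end{equation}

\subsection{The computation}
Put
\[v:=[[z_1,[z_1,z_2]],z_2]=z_1^2z_2^2-2z_1z_2z_1z_2+2z_2z_1z_2z_1-z_2^2z_1^2,\]
where the brackets are ring commutators.

\begin{lemma}\label{value}
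The form $\Theta$ vanishes on $I^6$, and $\Theta(z_3v)=-8\eps$.
\end{lemma}

\begin{proof}
The form $\Phi\otimes\alpha$ vanishes on $\mathrm F^5$. So the first claim follows from Lemma~\ref{graded}, and the formula of that lemma computes $\Theta$ on monomials of degree $5$.

Only the terms of bidegree $(3,1)$ contribute. Two adjacent equal letters, for which $B=1$, give $-\eps\,\Phi(A)\alpha(z)$. Two equal letters separated by a single letter $B$ give $\eps\,\Phi(zA)\alpha(B)$.

In $z_3z_1^2z_2^2$ and $z_3z_2^2z_1^2$, equal letters are adjacent. The remaining word $A$ involves only two of the three variables, so $\Phi(A)=0$. For the other two monomials, we find
\begin{align*}
\Theta(z_3z_1z_2z_1z_2)&=\eps\,\Phi(z_1z_2z_3)\,\alpha(z_1+z_2)=2\eps,\\
\Theta(z_3z_2z_1z_2z_1)&=\eps\,\Phi(z_2z_1z_3)\,\alpha(z_1+z_2)=-2\eps.
\end{align*}
Hence $\Theta(z_3v)=-4\eps-4\eps=-8\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
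Item 1 is part of Lemma~\ref{gluing}. For item 2, let $w\in V$ be the image of $f^N(\gm)$ in $\hP^{(p)}$. The automorphism $\phi$ acts trivially on $C^3/C^4$. Thus
\[w=ux_2u^{-1}x_3=[u,x_2]\gm,\qquad\text{with } u\equiv[x_1,[x_1,x_2]]^{Nt}\bmod C^4.\]
For $\ld\in\Z_p$, it follows that
\[w^\ld-\gm^\ld\equiv\ld Nt\,v\bmod I^5,\qquad\gm^\ld-1\equiv\ld(z_2+z_3)\bmod I^2.\]
Consequently,
\[(w^\ld-1)^2-(\gm^\ld-1)^2\equiv\ld^2Nt\,\big((z_2+z_3)v+v(z_2+z_3)\big)\mod I^6.\]
The form $\Theta$ is cyclically invariant. Also $|z_2v|=0$, because $v$ is a commutator with $z_2$. By \eqref{criterion} applied to $\gm^\ld$ and by Lemma~\ref{value},
\[\Theta\big((w^\ld-1)^2\big)=2\ld^2Nt\,\Theta(z_3v)=-16\,\eps\,\ld^2Nt.\]
This is nonzero for $\ld\neq0$. So, by \eqref{criterion}, no nontrivial power of $w$ is simple in $\hP^{(p)}$.

The simple elements of $\Pi$ form finitely many $\GG(S,\ast)$-orbits. Hence every simple element of $\hP^\cC$ is the image of one of them under an automorphism. Since $\Pi$ is residually a $p$-group, such an element maps to a \emph{nontrivial} simple element of $\hP^{(p)}$. It therefore cannot be a power of $f^N(\gm)$.
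\end{proof}

\begin{proof}[Proof of Corollary~\ref{answers}]
The kernel of $K\to\hat\pi_1(\overline S_K)^\cC$ is topologically generated by the conjugates of peripheral elements which lie in $K$. So $f$ is coherent by item 1 of Theorem~\ref{main}. As $f(\gm)$ is not simple, (a) has a negative answer.

The procyclic group generated by $\gm$ is its own normalizer in $\hP^\cC$ (cf.\ Proposition~3.5 in \cite{BZ}), hence it is maximal procyclic. The pairing $\mathfrak R_\cC$ vanishes on it. Its image under $f$ has the same two properties and contains no simple element. So (b) has a negative answer.

Finally, suppose that the orbit closure $\cGG(S,\ast)^\cC\cdot\gm$ has an interior point in $\coh(\hP^\cC)\cdot\gm$. By homogeneity, $\gm$ is such a point. Then some open subgroup of $\coh(\hP^\cC)$ sends $\gm$ to simple elements only. This subgroup contains $f^N$ for some $N\geq1$, which contradicts item 2 of Theorem~\ref{main}.
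\end{proof}

\section{Some open questions}
The once-punctured torus contains no essential four-holed sphere, so our construction does not apply to it.

\begin{question}
Does Theorem~\ref{main} hold for the once-punctured torus and every class $\cC$?
\end{question}

Corollary~\ref{vanishing} is a necessary condition for simplicity which, by the proof of Theorem~\ref{main}, does not follow from the vanishing of $\mathfrak R_\cC$. For elements of the discrete group of a surface with boundary, a condition of this kind is also sufficient \cite{CK}. We do not expect this to remain true in the completion.

\begin{question}
Which further loop operations, if any, cut out the simple elements inside the orbit $\coh(\hP^\cC)\cdot\gm$?
\end{question}

\end{document}
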